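\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{A short proof of blow-up for a weakly coupled system of
semilinear wave equations with scattering damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the blow-up and lifespan
estimates of Palmieri and Takamura for a weakly coupled system of
semilinear wave equations with integrable damping and power
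nonlinearities. The subcritical and the critical case follow from one
inequality between the space-time integrals of the nonlinear terms at
dyadic times. That inequality comes from a linear ordinary differential
equation and H\"older's inequality, and a telescoping sum turns it into
the lifespan bounds. No iteration, slicing or hypergeometric function is
needed. The damping coefficients may change sign and need not be
continuous.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{system}
\begin{cases}
u_{tt}-\Delta u+b_1(t)u_t=|v|^p, & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v+b_2(t)v_t=|u|^q, & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\eps\,(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{equation}
with $p,q>1$, $\eps>0$ and real coefficients $b_1,b_2\in L^1([0,\infty))$.

We begin with some background. For the single equation
$u_{tt}-\Delta u=|u|^p$ with $n\geqslant2$, small solutions can blow up
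when $p$ does not exceed the Strauss exponent, the positive root of
$(n-1)p^2-(n+1)p-2=0$; see \cite{John,Glassey,Sideris} for subcritical
powers and \cite{Schaeffer,YZ,Zhou} for the critical one. The sharp upper
bound for the critical lifespan in high dimensions was found in
\cite{TW} and reproved in \cite{ZH}. A nonnegative integrable damping
coefficient preserves these blow-up results, as was shown by Lai and
Takamura \cite{LT} in the subcritical case and by Wakasa and Yordanov
\cite{WYdamp} in the critical case.

For the system, the relevant quantities are
\begin{equation}\label{defF}
F(n,p,q)\doteq\frac{p+2+q^{-1}}{pq-1}-\frac{n-1}{2},\qquad
\Gamma\doteq\max\{F(n,p,q),F(n,q,p)\}.
\end{equation}
When $b_1=b_2=0$ the critical curve is $\Gamma=0$; see
\cite{DGM,AKT,KTW}. Palmieri and Takamura \cite{PT} proved blow-up for
\eqref{system} in the whole range $\Gamma\geqslant0$, with the same upper
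bounds for the lifespan as in the undamped case. For $\Gamma>0$ they
iterate lower bounds for the space averages of $u$ and $v$. For
$\Gamma=0$ they use the auxiliary functions of \cite{WY}, estimates from
\cite{WYdamp} for a fundamental system of a damped ordinary differential
equation, and the slicing method of \cite{AKT}, with separate iterations
for $p\neq q$ and $p=q$. The simplest treatment of the undamped system
known to us is the test function method of Ikeda, Sobajima and Wakasa
\cite{ISW}. It has no iteration, but its critical part needs the
asymptotics of hypergeometric solutions of the free wave equation and a
further lemma on differential inequalities. As noted in \cite{PT}, those
solutions are not available for general $b_1,b_2$. Recent work on critical
powers, such as \cite{ITW}, also proceeds by constructing and estimating a
special critical test function.

Our aim is to prove both theorems of \cite{PT} by a single elementary
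argument. We test the equations with a dilate of one exponential solution
of the wave equation, at a scale $\rho$. This shows that the source
$|v|^p$, acting up to time $\rho$, forces $u$ to be large at all later
times in a layer of width about $\rho$ behind the light cone. Layers of
different dyadic widths are almost disjoint, so their contributions to the
integral of $|u|^q$ add up. The resulting inequality
(Proposition~\ref{prop:key}) contains the usual first lower bound, the
usual iteration frame and the critical logarithmic gain.

Several ingredients come from earlier work. The exponential test function,
and the expression $U'+2U$ attached to it, are due to Yordanov and Zhang
\cite{YZ}. They also obtained the critical logarithm by integrating over
the distance to the cone, using the Radon transform and the maximal
function. Our summation over layers is an elementary substitute for that
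step, modelled on the usual proof of Hardy's inequality \cite{HLP}. The
dilated test functions appear in \cite{WY,WYdamp}, and the integrating
factor for the damping in \cite{LT}. High powers of a time cut-off are the
standard device of \cite{MP,ISW}. Chen \cite{Chen} recently used a
recursion between space-time integrals at two scales, a close relative of
a single term of our sum, for subcritical strongly damped waves. The final
telescoping is the classical Abel--Dini argument \cite{Knopp}. The point of
the present proof is to keep all dyadic scales in one inequality, with the
same functionals on both sides. None of the works just cited is needed to
check it.

We use the same notion of solution as \cite{PT}.

\begin{defn}\label{def:sol}
Let $u_0,v_0\in H^1(\R^n)$, $u_1,v_1\in L^2(\R^n)$ and
$T\in(0,\infty]$. An \emph{energy solution} of \eqref{system} on $[0,T)$
is a pair
\[
u,v\in\mathcal C([0,T),H^1(\R^n))\cap\mathcal C^1([0,T),L^2(\R^n)),\qquad
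|u|^q,\,|v|^p\in L^1_{\rm loc}([0,T)\times\R^n),
\]
such that $u(0)=\eps u_0$, $v(0)=\eps v_0$,
\begin{equation}\label{weak}
\begin{split}
\int u_t(t,x)\phi(t,x)\,dx&-\eps\int u_1(x)\phi(0,x)\,dx\\
&+\int_0^t\!\!\int\big(\nabla u\cdot\nabla\phi-u_s\phi_s+b_1u_s\phi\big)\,dx\,ds
=\int_0^t\!\!\int|v|^p\phi\,dx\,ds
\end{split}
\end{equation}
for all $\phi\in\mathcal C_0^\infty([0,T)\times\R^n)$ and $t\in[0,T)$, and
the same identity holds with $(v,v_1,b_2,|u|^q)$ in place of
$(u,u_1,b_1,|v|^p)$.
\end{defn}

The following hypotheses are in force throughout the paper.
\begin{itemize}
\item[(A)] The data $u_0,v_0\in H^1(\R^n)$ and $u_1,v_1\in L^2(\R^n)$ are
nonnegative and supported in $B_R$, and neither $(u_0,u_1)$ nor
$(v_0,v_1)$ vanishes identically. Moreover, $b_1,b_2\in L^1([0,\infty))$,
$0<\eps\leqslant1$, and $(u,v)$ is an energy solution of \eqref{system} on
$[0,T)$ with
\[
\supp u,\ \supp v\subset\{(t,x):|x|\leqslant t+R\}.
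\]
\end{itemize}

We state the subcritical result first.

\begin{thm}\label{thm:sub}
Let $n\geqslant1$ and $\Gamma>0$, and assume {\rm(A)}. Then $T$ is finite,
and
\[
T\leqslant C\eps^{-1/\Gamma}
\]
with a constant $C$ independent of $\eps$.
\end{thm}

A nontrivial initial velocity gives a second bound, which can be better in
low dimensions.

\begin{cor}\label{cor}
Assume {\rm(A)} and set $H(n,p,q)\doteq\frac{2(p+1)}{pq-1}-(n-1)$. If
$u_1\not\equiv0$ and $H(n,p,q)>0$, then $T\leqslant C\eps^{-1/H(n,p,q)}$.
If $v_1\not\equiv0$ and $H(n,q,p)>0$, then
$T\leqslant C\eps^{-1/H(n,q,p)}$.
\end{cor}

On the critical curve the bound is exponential.

\begin{thm}\label{thm:crit}
Let $n\geqslant2$ and $\Gamma=0$, and assume {\rm(A)}. Then $T$ is finite,
and
\[
T\leqslant
\begin{cases}
\exp\big(C\eps^{-\min\{p(pq-1),\,q(pq-1)\}}\big)&\text{if }p\neq q,\\
\exp\big(C\eps^{-p(p-1)}\big)&\text{if }p=q,
\end{cases}
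\]
with a constant $C$ independent of $\eps$.
\end{thm}

\begin{rem}
Theorems \ref{thm:sub} and \ref{thm:crit} are the two main theorems of
\cite{PT}. There $b_1,b_2$ are also required to be nonnegative and
continuous, and of class $\mathcal C^1$ in the critical case. For single
equations, integrable damping with no sign condition was treated by Liu
and Wang \cite{LW}.
\end{rem}

\begin{rem}
The corollaries for $n=1,2$ in the arXiv version of \cite{PT} are stated
with the exponent $G=(H-1)/p+n-2$, where $H=H(n,p,q)$. In these dimensions
$G>0$ implies $H>G$. So Theorem \ref{thm:sub} and Corollary \ref{cor}
contain those bounds whenever the exponents in them are positive.
\end{rem}

Section \ref{sec:lower} proves the main inequality. Section \ref{sec:sub}
rewrites it as a recursion and settles the subcritical case, and Section
\ref{sec:crit} reads off the critical case from the same recursion.

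\subsection*{Notations}
We put $B_R\doteq\{|x|\leqslant R\}$ and
\[
\mu\doteq\frac{n-1}{2},\qquad \sigma=\sigma(t,x)\doteq t+R-|x|,
\]
so that $\sigma\geqslant0$ on the support of the solution. Integrals in
$x$ without a stated domain are over $\R^n$. The constants implicit in
$\lesssim$ and $\gtrsim$ are positive and depend only on $n,p,q,R$,
$\|b_1\|_{L^1}$, $\|b_2\|_{L^1}$ and $u_0,u_1,v_0,v_1$.

\section{Definition of the functionals and lower bound estimates}
\label{sec:lower}

Let $\Phi(x)$ be the mean value of $e^{\omega\cdot x}$ over
$\omega\in\mathbb S^{n-1}$; for $n=1$ this is $\cosh x$. Then
$\Delta\Phi=\Phi$, and $\Phi\geqslant1$ because $\Phi(x)$ is also the mean
value of $\cosh(\omega\cdot x)$. For $\rho\geqslant1$ we set
\[
\Psi_\rho(t,x)\doteq e^{-t/\rho}\,\Phi(x/\rho),\qquad
U_\rho(t)\doteq\int u(t,x)\Psi_\rho(t,x)\,dx .
\]

\begin{lem}\label{lem:psi}
If $\rho\geqslant1$, $t>0$ and $|x|\leqslant t+R$, then
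$\Psi_\rho(t,x)\lesssim(\rho/t)^{\mu}e^{-\sigma/(2\rho)}$.
\end{lem}

\begin{proof}
We have $\Phi(x)\lesssim(1+|x|)^{-\mu}e^{|x|}$. This is clear for $n=1$,
and for $n\geqslant2$ it follows from
\[
e^{-|x|}\Phi(x)
=c_n\int_0^\pi e^{-|x|(1-\cos\vartheta)}\sin^{n-2}\vartheta\,d\vartheta
\leqslant c_n\int_0^\pi e^{-2|x|\vartheta^2/\pi^2}\vartheta^{n-2}\,d\vartheta .
\]
Since $t/\rho\leqslant(|x|+\sigma)/\rho\leqslant(1+|x|/\rho)(1+\sigma/\rho)$
and $e^{R/\rho}\leqslant e^R$, we obtain
\[
\Psi_\rho\lesssim(1+|x|/\rho)^{-\mu}e^{-\sigma/\rho}
\leqslant(\rho/t)^\mu(1+\sigma/\rho)^\mu e^{-\sigma/\rho}
\lesssim(\rho/t)^\mu e^{-\sigma/(2\rho)}.\qedhere
\]
\end{proof}

The next lemma is the only place where the equations are used.

\begin{lem}\label{lem:ode}
Let $\rho\geqslant1$ and $d(\rho)\doteq\int(u_1+u_0/\rho)\,dx$. For
$0\leqslant t<T$ we have $U_\rho(t)\geqslant0$ and
\begin{equation}\label{ode}
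U_\rho'(t)+\frac2\rho\,U_\rho(t)\gtrsim
\eps\,d(\rho)+\int_0^{\min\{t,\rho\}}\!\!\int|v|^p\,dx\,ds .
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda=1/\rho$, $y(t)=\int u\,\Phi(\lambda x)\,dx$ and
$f(t)=\int|v|^p\Phi(\lambda x)\,dx$. In \eqref{weak} take a function
$\phi$ equal to $\Phi(\lambda x)$ near $[0,t]\times B_{t+R}$. We find that
$y'$ is locally absolutely continuous and
\[
y''+b_1y'-\lambda^2y=f\geqslant0\quad\text{a.e. in }(0,T).
\]
The numbers $y(0),y'(0)$ are nonnegative and not both zero, so $y>0$ for
small $t>0$. With $m(t)=\exp\int_0^tb_1$ the equation reads
$(my')'=m(\lambda^2y+f)$. Hence $y'\geqslant0$ as long as $y\geqslant0$,
and $y$ cannot have a first positive zero. Thus $y,y'\geqslant0$ on
$[0,T)$, and in particular $U_\rho=e^{-\lambda t}y\geqslant0$.

The left side of \eqref{ode} is $w\doteq e^{-\lambda t}(y'+\lambda y)$.
Since $0\leqslant e^{-\lambda t}y'\leqslant w$,
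\[
w'=e^{-\lambda t}(f-b_1y')\geqslant e^{-\lambda t}f-|b_1|\,w .
\]
Multiplying by $\exp\int_0^t|b_1|$ and integrating gives
\[
w(t)\geqslant e^{-\|b_1\|_{L^1}}\Big(w(0)+\int_0^te^{-\lambda s}f(s)\,ds\Big).
\]
Finally, $\Phi\geqslant1$ yields $w(0)\geqslant\eps\,d(\rho)$, and
$e^{-\lambda s}f(s)\geqslant e^{-1}\int|v(s,x)|^p\,dx$ for
$s\leqslant\rho$.
\end{proof}

Fix $k>2$ so large that $(k-2)\min\{p,q\}\geqslant k$. For
$1\leqslant\tau<T$ define
\[
\cU(\tau)\doteq\int_0^\tau\!\!\int\Big(1-\frac t\tau\Big)^k|u|^q\,dx\,dt,
\qquad
\cV(\tau)\doteq\int_0^\tau\!\!\int\Big(1-\frac t\tau\Big)^k|v|^p\,dx\,dt .
\]
Both are finite, by Definition \ref{def:sol} and the support condition.

\begin{prop}\label{prop:key}
For every integer $j\geqslant0$ with $2^j<T$,
\begin{equation}\label{key}
\cU(2^j)\gtrsim2^{j(n-\mu q)}\sum_{i=0}^j2^{i(1-\mu q)}
\big(\eps\,d(2^i)+\cV(2^i)\big)^q .
\end{equation}
The same holds after exchanging $(\cU,q,u_0,u_1)$ with $(\cV,p,v_0,v_1)$.
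\end{prop}

\begin{proof}
Let $\tau=2^j$, $\theta=\theta(t)=1-t/\tau$ and
$1\leqslant\rho\leqslant\tau$. We estimate
\[
I\doteq\int_{\tau/2}^\tau\theta^{k-2}\,U_\rho\,dt
\]
from both sides, and then sum over dyadic $\rho$.

\emph{Lower bound.} Multiply \eqref{ode} by $\theta^{k-1}$ and integrate
over $[\tau/2,\tau]$. As $U_\rho\geqslant0$ and $\rho\leqslant\tau$, an
integration by parts bounds the left side by
\[
\int_{\tau/2}^\tau\Big(\frac{k-1}{\tau}\,\theta^{k-2}
+\frac2\rho\,\theta^{k-1}\Big)U_\rho\,dt\leqslant\frac{k+1}{\rho}\,I .
\]
On the right side we use Fubini's theorem and, for
$0\leqslant s\leqslant\rho$,
\[
\int_{\max\{s,\tau/2\}}^\tau\theta^{k-1}\,dt
=\frac\tau k\min\Big\{1-\frac s\tau,\frac12\Big\}^k
\geqslant\frac{\tau}{k\,2^k}\Big(1-\frac s\rho\Big)^k .
\]
The outcome is
\begin{equation}\label{Ilow}
I\gtrsim\tau\rho\,\big(\eps\,d(\rho)+\cV(\rho)\big).
\end{equation}

\emph{Upper bound.} Let $D=\{\tau/2<t<\tau,\ |x|<t+R\}$ and
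$h(z)=z^{(q-1)/2}e^{-z/2}$. By Lemma \ref{lem:psi}, H\"older's inequality
and $\theta^{(k-2)q}\leqslant\theta^k$,
\begin{align*}
I^q&\lesssim\Big(\frac\rho\tau\Big)^{\mu q}
\Big(\iint_D\theta^{k-2}|u|\,e^{-\sigma/(2\rho)}\,dx\,dt\Big)^q\\
&\leqslant\Big(\frac\rho\tau\Big)^{\mu q}
\Big(\iint_D\theta^k|u|^q\,h(\sigma/\rho)\,dx\,dt\Big)
\Big(\iint_D(\sigma/\rho)^{-1/2}e^{-\sigma/(2\rho)}\,dx\,dt\Big)^{q-1}.
\end{align*}
In polar coordinates, the last integral is at most a constant times
\[
\tau(\tau+R)^{n-1}\rho\int_0^\infty z^{-1/2}e^{-z/2}\,dz\lesssim\tau^n\rho .
\]
We compare with \eqref{Ilow} and use $n=2\mu+1$, to get
\begin{equation}\label{layer}
\tau^{n-\mu q}\rho^{1-\mu q}\big(\eps\,d(\rho)+\cV(\rho)\big)^q
\lesssim\iint_D\theta^k|u|^q\,h(\sigma/\rho)\,dx\,dt .
\end{equation}

\emph{Summation.} Since $h(z)\lesssim\min\{z^{(q-1)/2},z^{-1}\}$,
comparison with two geometric series shows that
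$\sum_{i\geqslant0}h(2^{-i}\sigma)\lesssim1$ uniformly in $\sigma>0$.
Adding \eqref{layer} for $\rho=1,2,\dots,2^j$ therefore gives \eqref{key}.
The second inequality follows by exchanging the two equations.
\end{proof}

\section{Subcritical case: Proof of Theorem \ref{thm:sub}}\label{sec:sub}

All the asserted bounds hold trivially if $T\leqslant1$, so let $T>1$.
Below, $j$ and $J$ denote nonnegative integers with $2^j,2^J<T$. If such
$J$ are bounded above, the largest one satisfies $T\leqslant2^{J+1}$. It is
therefore enough to estimate $J$.

\subsection{The recursion}\label{subsec:rec}

This subsection applies to all $p,q>1$. Normalize the functionals by
\[
X_j\doteq2^{-j(n-\mu q)}\,\cU(2^j),\qquad
Y_j\doteq2^{-j(n-\mu p)}\,\cV(2^j).
\]
In \eqref{key} keep the data only in the term $i=0$, where $d(1)>0$, and
do likewise in the symmetric inequality. This gives
\begin{equation}\label{pair}
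X_j\gtrsim\eps^q+\sum_{i=0}^j2^{\alpha i}\,Y_i^q,\qquad
Y_j\gtrsim\eps^p+\sum_{i=0}^j2^{\beta i}X_i^p,
\end{equation}
where $\alpha\doteq1+(\mu+1)q-\mu pq$ and $\beta\doteq1+(\mu+1)p-\mu pq$.
In particular $Y_i\gtrsim2^{\beta i}X_i^p$, and so
\begin{equation}\label{closed}
X_j\gtrsim\eps^q+\sum_{i=0}^j2^{\kappa i}X_i^{pq},
\end{equation}
with
\begin{equation}\label{kappa}
\kappa\doteq\alpha+q\beta=1+2q+pq-\mu q(pq-1)=q(pq-1)\,F(n,p,q).
\end{equation}
Such an inequality can hold only for a limited number of indices.

\begin{lem}\label{lem:seq}
Let $\gamma>1$, $c,\delta>0$ and $\nu\in\R$. If the nonnegative real
numbers $z_0,\dots,z_J$ satisfy
$z_j\geqslant c\big(\delta+\sum_{i=0}^j2^{\nu i}z_i^\gamma\big)$ for
$0\leqslant j\leqslant J$, then
\[
\sum_{j=0}^J2^{\nu j}\leqslant\frac{\delta^{1-\gamma}}{(\gamma-1)\,c^\gamma}.
\]
\end{lem}

\begin{proof}
Put $S_{-1}=\delta$ and $S_j=\delta+\sum_{i=0}^j2^{\nu i}z_i^\gamma$. Then
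$S_j-S_{j-1}=2^{\nu j}z_j^\gamma\geqslant c^\gamma2^{\nu j}S_j^\gamma$,
whence
\[
c^\gamma\sum_{j=0}^J2^{\nu j}
\leqslant\sum_{j=0}^J\frac{S_j-S_{j-1}}{S_j^\gamma}
\leqslant\int_\delta^\infty\frac{ds}{s^\gamma}
=\frac{\delta^{1-\gamma}}{\gamma-1}.\qedhere
\]
\end{proof}

Applied to \eqref{closed} with $\gamma=pq$, $\delta=\eps^q$ and
$\nu=\kappa$, the lemma yields
\begin{equation}\label{final}
\sum_{j=0}^J2^{\kappa j}\lesssim\eps^{-q(pq-1)} .
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{thm:sub}}

After exchanging the two equations if necessary, we may assume that
$p\geqslant q$. As $p+q^{-1}\geqslant q+p^{-1}$, we then have
$\Gamma=F(n,p,q)$ and $\kappa=q(pq-1)\Gamma$. If $\Gamma>0$, the last term
of the sum in \eqref{final} gives $2^J\lesssim\eps^{-1/\Gamma}$. Hence
$T\lesssim\eps^{-1/\Gamma}$. \qed

\subsection{Proof of Corollary \ref{cor}}

By symmetry it suffices to treat $u_1\not\equiv0$; no ordering of $p$ and
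$q$ is assumed here. We have $d(\rho)\geqslant\int u_1\,dx>0$ for all
$\rho$. The last terms of the sums in \eqref{key} and \eqref{closed} give
\[
X_J\gtrsim\eps^q\,2^{J(1-\mu q)}\qquad\text{and}\qquad
X_J\gtrsim2^{\kappa J}X_J^{pq}.
\]
By \eqref{kappa}, the second inequality means
$X_J\lesssim2^{-JqF(n,p,q)}$. Since $F(n,p,q)+q^{-1}-\mu=H(n,p,q)$, we
conclude that $\eps\,2^{JH(n,p,q)}\lesssim1$. \qed

\section{Critical case: Proof of Theorem \ref{thm:crit}}\label{sec:crit}

As before we assume $T>1$ and $p\geqslant q$. Now $F(n,p,q)=\Gamma=0$,
that is, $\kappa=0$.

\subsubsection*{Case $p>q$}
Inequality \eqref{final} reads $J+1\lesssim\eps^{-q(pq-1)}$. Therefore
$T\leqslant\exp\big(C\eps^{-q(pq-1)}\big)$, and $q(pq-1)$ is the minimum
in the statement.

\subsubsection*{Case $p=q$}
Here $\alpha=\beta=\kappa/(1+p)=0$. Adding the two inequalities in
\eqref{pair}, we get
\[
X_j+Y_j\gtrsim\eps^p+\sum_{i=0}^j(X_i+Y_i)^p .
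\]
Lemma \ref{lem:seq} with $\gamma=p$, $\delta=\eps^p$ and $\nu=0$ gives
$J+1\lesssim\eps^{-p(p-1)}$. Therefore
$T\leqslant\exp\big(C\eps^{-p(p-1)}\big)$, and Theorem \ref{thm:crit} is
proved. \qed

\end{document}
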